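\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\defn}[1]{{\bf #1}}

\title{Unique factorization for Schur $P$-polynomials\\ and the queer Lie superalgebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when two tensor products of irreducible polynomial representations of the queer Lie superalgebra $\q(n)$ are isomorphic. The result holds in every rank and includes the atypical representations. The characters are multiples of the Schur $P$-polynomials. We show that, up to powers of $x_1\cdots x_n$, every multiplicative relation among these polynomials follows from the identities $P_{\delta_k}P_{\delta_l}=P_{\delta_k+\delta_l}$ for staircase shapes. Thus the analogue of Rajan's unique factorization theorem holds with exactly one family of exceptions. We extend the list of relations to products that also involve duals of polynomial representations and arbitrary typical representations.
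\end{abstract}

\section{Introduction}

Rajan \cite{Rajan} proved that a tensor product of nontrivial irreducible representations of a complex simple Lie algebra determines its factors up to order. Venkatesh and Viswanath \cite{VV} gave a second proof, which applies to symmetrizable Kac--Moody algebras. There are now versions for Borcherds--Kac--Moody algebras \cite{RV} and for typical representations of basic classical Lie superalgebras \cite{DP}.

In type A, the theorem says that the Schur polynomials $s_\mu(x_1,\ldots,x_n)$ with $\mu\neq\varnothing$ and $\mu_n=0$ are multiplicatively independent. For $n=2$ this is elementary. With $y=x_2/x_1$ we have
\[
x_1^{1-a}\,s_{(a-1)}=\frac{1-y^a}{1-y},
\]
and a primitive $a$-th root of unity is a zero of this polynomial and of no earlier one. In higher rank, the method of \cite{VV} is to cancel the common Weyl denominator and take logarithms of the numerators. Each logarithm has a smallest monomial involving all the simple roots, and this monomial records the highest weight.

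\subsection{Queer representations; results of this paper}

For the \defn{queer Lie superalgebra} $\q(n)$, Schur polynomials are replaced by the Schur $P$-polynomials $P_\lambda(x_1,\ldots,x_n)$ of strict partitions $\lambda$. Two things change. Unique factorization fails, because the staircases $\delta_k=(k,k-1,\ldots,1)$ satisfy
\begin{equation}\label{eq:stair}
P_{\delta_k}P_{\delta_l}=P_{\delta_k+\delta_l}
\end{equation}
(see \cite{BK}). For example, $P_{(3,1)}P_{(1)}=P_{(2,1)}P_{(2)}$. Also, the representation is atypical when $\lambda$ has at most $n-2$ parts. Its numerator is then no longer a Weyl numerator, and the smallest monomial no longer identifies it. One cannot simply appeal to irreducibility instead: even in infinitely many variables, $P_{(4)}=\tfrac13p_1(p_1^3+2p_3)$ factors.

We prove three results. Theorem \ref{thm:main} says that \eqref{eq:stair} accounts for all multiplicative relations among $P$-polynomials, up to powers of $x_1\cdots x_n$. Theorem \ref{thm:mixed} adds the typical representations and the duals of polynomial ones; the only new relations are the mirror images of \eqref{eq:stair}. Theorem \ref{thm:modules} translates these statements to tensor products. To our knowledge, the earlier factorization theorems cover neither $\q(n)$ nor atypical representations.

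The proof uses the logarithmic method of \cite{VV}, but computes an entire power series in place of one coefficient. This forces any further relation to contain a particular typical character. We then use the irreducibility of Schur polynomials \cite{DZ,Rajan2} to find a divisor of that character which nothing else can cancel.

\subsection{Applications and further questions}

Letting $n$ grow gives all multiplicative relations among Schur $P$-functions (Corollary \ref{cor:stable}). The closest earlier result is that of Bessenrodt and Kleshchev \cite{BK}, who determined when a product of two $P$-functions has a single term. We also find the equality case of the cell transfer inequality conjectured by Lam and Pylyavskyy \cite{LP}, for straight shapes (Corollary \ref{cor:transfer}). See \cite{CP} for equality conditions of this kind for Schur functions.

We do not treat the atypical $\q(n)$-modules whose highest weights have both positive and negative entries. The factorization problem for these remains to be solved.

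\section{Background: $P$-polynomials and queer characters}\label{sec:background}

We follow \cite[Chapter III]{Macdonald}. A partition $\lambda$ is \defn{strict} if its nonzero parts are distinct, and $\ell(\lambda)$ is the number of these parts. Partitions are padded with zeros and added entrywise. We count $\delta_0=\varnothing$ as a \defn{staircase}. In the variables $x_1,\ldots,x_n$, put $\rho=\delta_{n-1}$ and $A_\nu=\det(x_i^{\nu_j})$, so that $s_\mu=A_{\mu+\rho}/A_\rho$.

For $\lambda$ strict with $\ell(\lambda)\le n$, the \defn{Schur $P$-polynomial} is
\begin{equation}\label{eq:def}
P_\lambda=\sum_\alpha x^\alpha\prod_{\alpha_i>\alpha_j}\frac{x_i+x_j}{x_i-x_j},
\end{equation}
where $\alpha$ runs over the distinct rearrangements of $(\lambda_1,\ldots,\lambda_n)$. Its leading term in dominance order is $x^\lambda$. It is the specialization to $n$ variables of the \defn{Schur $P$-function}, which is a polynomial in the odd power sums $p_1,p_3,\ldots$. We use the following standard facts.

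\begin{enumerate}
\setlength\itemsep{0em}
\item[(P1)] If $\ell(\lambda)\ge n-1$, then $P_\lambda=s_{\lambda-\rho}\prod_{i<j}(x_i+x_j)$. In this case, adding $(1,\ldots,1)$ to $\lambda$ multiplies $P_\lambda$ by $x_1\cdots x_n$.
\item[(P2)] If $\ell(\lambda)\le n-2$, then $P_\lambda(x_1,\ldots,x_{n-2},t,-t)=P_\lambda(x_1,\ldots,x_{n-2})\neq0$.
\item[(P3)] A product of $P$-functions is a nonnegative combination of $P$-functions \cite{Stembridge}.
\item[(P4)] The value of the $P$-function at $p_1=\tfrac12$, $p_3=p_5=\cdots=0$ is
\[
\ex(\lambda)=\prod_{i\le \ell(\lambda)}\frac{1}{2\,\lambda_i!}\ \prod_{i<j\le\ell(\lambda)}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}>0 .
\]
\end{enumerate}

We also need the following theorem of Dvornicich and Zannier \cite{DZ}; see also \cite{Rajan2}.

\begin{theorem}\label{thm:DZ}
Let $n\ge3$, and let $\nu_1>\cdots>\nu_n=0$ be integers with greatest common divisor $1$. Then $s_{\nu-\rho}$ is constant or irreducible in $\CC[x_1,\ldots,x_n]$.
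\end{theorem}

The \defn{gap vector} of $(\lambda_1,\ldots,\lambda_n)$ is $d=(\lambda_1-\lambda_2,\ldots,\lambda_{n-1}-\lambda_n)$. Let $\mathcal G_n$ be the set of vectors in $\ZZ_{\ge0}^{n-1}$ in which no positive entry follows a zero. Taking gap vectors identifies the strict partitions with fewer than $n$ parts with $\mathcal G_n$. Put $y_i=x_{i+1}/x_i$. The \defn{normalized character}
\[
\chi_d=x^{-\lambda}P_\lambda
\]
is a polynomial in $y_1,\ldots,y_{n-1}$ with constant term $1$. By (P1), the right side depends only on $d$, even if we allow $\ell(\lambda)=n$. Taking $\lambda_n=0$ and setting $x_n=0$ gives
\begin{equation}\label{eq:truncate}
\chi_{(d_1,\ldots,d_{n-1})}\big|_{y_{n-1}=0}=\chi_{(d_1,\ldots,d_{n-2})}.
\end{equation}

Let $V(\lambda)$ be the finite-dimensional irreducible $\q(n)$-module of highest weight $\lambda$; see \cite{CW}. We identify irreducible modules that differ by a change of parity. The \defn{polynomial} irreducibles are those for which $\lambda$ is a strict partition. By Sergeev \cite{Sergeev}, their tensor products are direct sums of polynomial irreducibles, and
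\begin{equation}\label{eq:char}
\mathrm{ch}\,V(\lambda)=2^{\lceil \ell(\lambda)/2\rceil}P_\lambda .
\end{equation}
A highest weight $\lambda\in\CC^n$ is \defn{typical} if $\lambda_i+\lambda_j\ne0$ for all $i<j$. Its gap vector $d$ then has positive integer entries, and Penkov's formula \cite{Penkov} says that $\mathrm{ch}\,V(\lambda)$ is a constant multiple of $x^\lambda\chi_d$.

\section{Staircases, numerators and divisors}

\subsection{Products of two staircases}

The identity \eqref{eq:stair} is known \cite{BK}. We include a short proof.

\begin{lemma}\label{lem:stair}
For $k\ge l\ge0$, we have $P_{\delta_k}P_{\delta_l}=P_{\delta_k+\delta_l}$.
\end{lemma}

\begin{proof}
Comparing leading terms shows that $P_{\delta_k+\delta_l}$ occurs once in the product. By (P3) and (P4), it suffices to prove $\ex(\delta_k+\delta_l)=\ex(\delta_k)\,\ex(\delta_l)$. This is clear for $l=0$, so let $l\ge1$.

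Write $r(\lambda)=\ex(\lambda)/\ex(\lambda_2,\lambda_3,\ldots)$. Then $r(\delta_k)=k!/(2k)!$. The parts of $\lambda=\delta_k+\delta_l$ are $k+l,\,k+l-2,\ldots,k-l+2$, followed by $k-l,\,k-l-1,\ldots,1$. Hence
\[
\prod_{j=2}^k(\lambda_1-\lambda_j)=2^{l-1}(l-1)!\,\frac{(k+l-1)!}{(2l-1)!},\qquad
\prod_{j=2}^k(\lambda_1+\lambda_j)=2^{l-1}\frac{(k+l-1)!}{k!}\,\frac{(2k)!}{(k+l)!}.
\]
Dividing the first product by the second and by $2\,(k+l)!$ gives $r(\lambda)=r(\delta_k)\,r(\delta_l)$. Deleting the first part of $\lambda$ leaves $\delta_{k-1}+\delta_{l-1}$, so the claim follows by induction on $l$.
\end{proof}

\begin{definition}\label{def:split}
For $0\le l\le k\le n-1$, let
\[
\sigma_{k,l}=(2^l,1^{k-l},0^{n-1-k})
\]
be the gap vector of $\delta_k+\delta_l$, where exponents denote repetition. If $l\ge1$, we call this vector and this partition \defn{split}. To \defn{split} $\sigma_{k,l}$ is to replace it by the pair $\sigma_{k,0},\sigma_{l,0}$.
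\end{definition}

A split vector determines $k$ and $l$, and the gap vector of a staircase is never split.

\subsection{Logarithms of numerators}

For the rest of this section, let $n\ge3$ and $z=y_{n-1}$. We consider gap vectors of the form $(d,a)$, where $d\in\ZZ_{>0}^{n-2}$ and $a\ge0$. The case $a=0$ is atypical. Define the \defn{numerator}
\[
N_{d,a}=\chi_{(d,a)}\prod_{i<j}\frac{x_i-x_j}{x_i+x_j}.
\]
This is a power series in $y_1,\ldots,y_{n-2},z$ with constant term $1$. We regard it and its logarithm as series in $y_1,\ldots,y_{n-2}$ with coefficients in $\QQ[[z]]$. Write $y^d=y_1^{d_1}\cdots y_{n-2}^{d_{n-2}}$, and put
\[
\psi_0=\frac{1-z}{1+z},\qquad \psi_a=1-z^a\quad(a\ge1).
\]

\begin{lemma}\label{lem:log}
Let $b=d_{n-2}$.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] For each $i\le n-2$, the exponent of $y_i$ in any monomial of $\log N_{d,a}$ is $0$ or at least $d_i$.
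\item[(ii)] The coefficient of $y^d$ in $\log N_{d,a}$ is $-(1-z^{a+b})/\psi_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda$ have gap vector $(d,a)$ and $\lambda_n=0$. By \eqref{eq:def},
\[
N_{d,a}=\sum_\alpha\sgn(\alpha)\,x^{\alpha-\lambda}\,\theta_\alpha,
\qquad \sgn(\alpha)=(-1)^{\#\{i<j\,:\,\alpha_i<\alpha_j\}} .
\]
Here $\theta_\alpha=1$ if $a\ge1$. If $a=0$ and the two zeros of $\alpha$ are in positions $p<q$, then
\[
\theta_\alpha=\frac{1-y_p\cdots y_{q-1}}{1+y_p\cdots y_{q-1}} .
\]

The exponent of $y_i$ in $x^{\alpha-\lambda}$ is $e_i=\sum_{j\le i}(\lambda_j-\alpha_j)$. Let $i\le n-2$. If the first $i$ entries of $\alpha$ are $\lambda_1,\ldots,\lambda_i$ in some order, then $e_i=0$. Otherwise $e_i\ge d_i$, with equality exactly when these entries are $\lambda_1,\ldots,\lambda_{i-1},\lambda_{i+1}$ in some order. If $\theta_\alpha$ involves $y_i$, then one of the first $i$ entries is zero, so $e_i\ge d_i$. Thus $N_{d,a}$ has the property in (i). This property is preserved by sums and products, so it passes to the logarithm.

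For (ii), we work modulo the ideal generated by the $y_i^{d_i+1}$ with $i\le n-2$. A rearrangement $\alpha$ contributes only if $e_i\in\{0,d_i\}$ for all such $i$. Let $S=\{i\le n-2:e_i=d_i\}$. This set contains no two consecutive integers: if $i,i+1\in S$, then $\lambda_{i+1}$ would be among the first $i$ entries of $\alpha$ but not among the first $i+1$. So $\alpha$ is obtained from $\lambda$ by exchanging the entries in positions $i,i+1$ for each $i\in S$, and then possibly exchanging the last two entries.

Put $Y_i=y_i^{d_i}$. If $n-2\notin S$, the last two entries are $a$ and $0$, and the total contribution of $S$ is $\psi_a\prod_{i\in S}(-Y_i)$. If $n-2\in S$, the last two entries are $a+b$ and $0$. In this case $\theta_\alpha\equiv1$ modulo $y_{n-2}$, so it may be dropped, and the contribution is $(1-z^{a+b})\prod_{i\in S}(-Y_i)$. Therefore
\[
N_{d,a}\equiv\psi_a\cdot I_{n-2}\Bigl(Y_1,\ldots,Y_{n-3},\ \frac{1-z^{a+b}}{\psi_a}\,Y_{n-2}\Bigr),
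\]
where $I_m(Z_1,\ldots,Z_m)=\sum_S\prod_{i\in S}(-Z_i)$, summed over the subsets of $\{1,\ldots,m\}$ with no two consecutive elements.

It remains to show that $Z_1\cdots Z_m$ has coefficient $-1$ in $\log I_m$. Set $I_0=I_{-1}=1$, so that $I_j=I_{j-1}-Z_jI_{j-2}$, and let $C_j=I_{j-1}/I_j$. The coefficient of $Z_m$ in $\log I_m$ is $-C_{m-1}$. Since $C_j=1/(1-Z_jC_{j-1})$, the coefficient of $Z_j$ in $C_j$ is $C_{j-1}$. Finally, $C_0=1$.
\end{proof}

\begin{lemma}\label{lem:minimal}
Let $c_{d,a}$, for $d\in\ZZ_{>0}^{n-2}$ and $a\ge0$, be a nonzero finitely supported family of integers. Suppose that
\[
\prod_{d,a}\chi_{(d,a)}^{\,c_{d,a}}=1\qquad\text{and}\qquad\sum_a c_{d,a}=0\ \text{ for every }d.
\]
Let $d$ be minimal in the entrywise order among the vectors for which some $c_{d,a}$ is nonzero. Then $c_{d,0}\ne0$ and $c_{d,1}\ne0$.
\end{lemma}

\begin{proof}
The exponents sum to zero, so $\sum c_{d',a}\log N_{d',a}=0$. We take the coefficient of $y^d$. Any $d'\neq d$ that occurs has $d'_i>d_i>0$ for some $i$, so it contributes nothing by Lemma \ref{lem:log}(i). Using Lemma \ref{lem:log}(ii) and $\sum_ac_{d,a}=0$, we obtain
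\[
\sum_{a\ge0}c_{d,a}\,u_a=0,\qquad\text{where}\quad
u_a=\frac1{1-z^b}\Bigl(\frac{1-z^{a+b}}{\psi_a}-1\Bigr),\quad b=d_{n-2}.
\]
For $a\ge1$ we have $u_a=z^a/(1-z^a)$, and these series are linearly independent. On the other hand,
\[
u_0=\frac{1+z}{1-z}-\frac1{1-z^b}=2u_1-u_b .
\]
Hence $\sum_{a\ge1}c_{d,a}u_a=c_{d,0}(u_b-2u_1)$. If $c_{d,0}$ were zero, every $c_{d,a}$ would vanish. So $c_{d,0}\ne0$, and $c_{d,1}$ equals $-c_{d,0}$ if $b=1$ and $-2c_{d,0}$ otherwise.
\end{proof}

\begin{example}
The coefficient of $y^d$ alone cannot finish the proof. For $n=3$, it does not distinguish $\chi_{(3,0)}\chi_{(3,3)}$ from $\chi_{(3,1)}^2$. These products are nevertheless different: their values at $y_1=y_2=1$ are $19\cdot216$ and $48^2$.
\end{example}

\subsection{A divisor of exactly one character}

\begin{lemma}\label{lem:divisor}
Let $\mu$ be a partition with at most $n-2$ parts that is not a staircase. Then $s_\mu$ is irreducible. Moreover, if $\nu$ is strict with $\ell(\nu)<n$, then $s_\mu$ divides $P_\nu$ if and only if $\nu=\mu+\rho$.
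\end{lemma}

\begin{proof}
The last two entries of $\mu+\rho$ are $1,0$, and $\mu\ne\varnothing$. So $s_\mu$ is irreducible by Theorem \ref{thm:DZ}. It divides $P_{\mu+\rho}$ by (P1). Now suppose that it divides $P_\nu$.

First assume $\ell(\nu)\le n-2$. By (P2), $s_\mu(x_1,\ldots,x_{n-2},t,-t)$ divides a nonzero polynomial not involving $t$, so it does not involve $t$ either. Its coefficient of $t^2$ is $s_{\mu/(2)}-s_{\mu/(1,1)}$. By the Murnaghan--Nakayama rule, this equals $\sum_\eta\pm s_\eta(x_1,\ldots,x_{n-2})$, summed over the partitions $\eta$ obtained by removing a domino from $\mu$. These Schur polynomials are linearly independent, since $\ell(\eta)\le n-2$. So $\mu$ has no removable domino and is a staircase, a contradiction.

Thus $\ell(\nu)=n-1$. The polynomial $s_\mu$ is symmetric and $n\ge3$, so it is not a multiple of any $x_i+x_j$. By (P1), it divides $s_{\nu-\rho}$. Let $g=\gcd(\nu_1,\ldots,\nu_{n-1})$. If $g=1$, Theorem \ref{thm:DZ} gives $\nu-\rho=\mu$, as required.

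Suppose $g\ge2$, and let $\zeta\ne1$ be a $g$-th root of unity. The alternant $A_\nu$ is a polynomial in $x_1^g,\ldots,x_n^g$. So it is divisible by both $s_\mu$ and $s'_\mu=s_\mu(x_1,\ldots,x_{n-1},\zeta x_n)$. These two irreducible polynomials are not proportional, because $s_\mu$ has terms of degrees $0$ and $1$ in $x_n$. Hence $s_\mu s'_\mu$ divides $A_\nu$. Both $x^{-2\mu}s_\mu s'_\mu$ and $x^{-\nu}A_\nu$ are polynomials in $y_1,\ldots,y_{n-1}$ with constant term $1$, so the first divides the second in $\CC[y_1,\ldots,y_{n-1}]$.

Choose $i\le n-2$ with $m=\mu_i-\mu_{i+1}>0$, and set $y_j=0$ for all $j\ne i$. We find that $(1+y_i+\cdots+y_i^m)^2$ divides $1-y_i^{\nu_i-\nu_{i+1}}$. This is impossible, as the latter has no repeated root.
\end{proof}

\section{Unique factorization: all relations}

Let $F_n$ be the free abelian group on the symbols $[d]$ for $d\in\mathcal G_n$. A \defn{relation} is an element $\sum c_d[d]$ such that $\prod\chi_d^{\,c_d}=1$. Let $K_n\subseteq F_n$ be the subgroup generated by
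\begin{equation}\label{eq:gens}
[\sigma_{k,l}]-[\sigma_{k,0}]-[\sigma_{l,0}],\qquad 0\le l\le k\le n-1 .
\end{equation}
These elements are relations by Lemma \ref{lem:stair}. Taking $l=0$ shows that $K_n$ contains the symbol of the zero vector.

\begin{theorem}\label{thm:main}
For every $n\ge1$, the group of relations is $K_n$. Equivalently, the $\chi_d$ with $d\in\mathcal G_n$ nonzero and not split are multiplicatively independent.
\end{theorem}

\begin{proof}
The two statements are equivalent because $F_n/K_n$ is free on the nonzero vectors that are not split. The case $n=1$ is trivial.

For $n=2$, we have $\chi_{(a)}=(1+y_1)(1-y_1^a)/(1-y_1)$ for $a\ge1$, and we must show independence for $a=1,3,4,5,\ldots$. If $a\ge3$, a primitive $a$-th root of unity is a zero of $\chi_{(a)}$ and of no earlier member of the list. Since $\chi_{(1)}$ is not constant, the claim follows.

Let $n\ge3$, assume the theorem for $n-1$, and let $c$ be a relation. We modify $c$ twice by elements of $K_n$ and show that the result is zero.

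\smallskip
\emph{Removing the lower rank.} Let $\tau:F_n\to F_{n-1}$ delete the last entry of each vector. By \eqref{eq:truncate}, $\tau(c)$ is a relation, so it lies in $K_{n-1}$. The generators of $K_{n-1}$ are the images of the generators \eqref{eq:gens} with $k\le n-2$. We may therefore assume that $\tau(c)=0$.

Write $c=\sum c_{d,a}[d,a]$, where $d\in\mathcal G_{n-1}$. Then $\sum_ac_{d,a}=0$ for every $d$. If $d$ has a zero entry, then $(d,0)$ is its only extension in $\mathcal G_n$, so $c_{d,0}=0$. Thus only vectors $d\in\ZZ_{>0}^{n-2}$ occur.

\smallskip
\emph{Removing the staircases.} For $0\le l\le n-2$, let $\epsilon_l=(2^l,1^{n-2-l})$. Consider
\begin{align*}
v_l&=[\epsilon_l,0]-[\epsilon_l,1]=[\sigma_{n-2,l}]-[\sigma_{n-1,l}],\\
v&=[\epsilon_{n-2},1]-[\epsilon_{n-2},2]=[\sigma_{n-1,n-2}]-[\sigma_{n-1,n-1}].
\end{align*}
Each of these is killed by $\tau$ and is congruent to $[\sigma_{n-2,0}]-[\sigma_{n-1,0}]$ modulo $K_n$. So $v_l-v\in K_n\cap\ker\tau$. The only symbol ending in $0$ that occurs in $v_l-v$ is $[\epsilon_l,0]$. After subtracting multiples of these elements, we may also assume that
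\begin{equation}\label{eq:normal}
c_{\epsilon_l,0}=0\qquad(0\le l\le n-2).
\end{equation}

\smallskip
\emph{Nothing remains.} Suppose $c\ne0$. Lemma \ref{lem:minimal} gives a vector $d$ with $c_{d,0}\ne0$ and $c_{d,1}\ne0$. By \eqref{eq:normal}, $d$ is not one of the $\epsilon_l$. Let $\lambda$ have gap vector $(d,1)$ and $\lambda_n=0$, and put $\mu=\lambda-\rho$. The gap vector of $\mu$ is $(d_1-1,\ldots,d_{n-2}-1,0)$. So $\mu$ has at most $n-2$ parts and is not a staircase.

The relation $c$ says that a product of integer powers of polynomials $P_\nu$, with $\ell(\nu)<n$, is a Laurent monomial. The exponent of $P_\lambda$ in this product is $c_{d,1}\ne0$. By Lemma \ref{lem:divisor}, the irreducible polynomial $s_\mu$ divides $P_\lambda$ and no other $P_\nu$. Since $s_\mu$ is not a monomial, this is a contradiction.
\end{proof}

\begin{corollary}\label{cor:stable}
Two products of Schur $P$-functions of nonempty strict partitions are proportional if and only if their lists of partitions agree up to order, after each split partition $\delta_k+\delta_l$ is replaced by the pair $\delta_k,\delta_l$. In that case the products are equal.
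\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:main} with $n$ greater than all the lengths. The converse is Lemma \ref{lem:stair}.
\end{proof}

Write $\lambda\vee\mu$ and $\lambda\wedge\mu$ for the entrywise maximum and minimum.

\begin{corollary}\label{cor:transfer}
For Schur $P$-functions, $P_\lambda P_\mu=P_{\lambda\vee\mu}P_{\lambda\wedge\mu}$ if and only if $\lambda\subseteq\mu$ or $\mu\subseteq\lambda$.
\end{corollary}

\begin{proof}
Containment clearly gives equality. Conversely, assume equality. If $\lambda$ or $\mu$ is not a sum of two staircases, then it equals $\lambda\vee\mu$ or $\lambda\wedge\mu$ by Corollary \ref{cor:stable}, and we are done.

Otherwise we may write $\lambda=\delta_k+\delta_l$ and $\mu=\delta_{k'}+\delta_{l'}$, with $k\ge l$, $k'\ge l'$ and, by symmetry, $k\ge k'$. Since $\lambda\vee\mu$ has length $k$, Corollary \ref{cor:stable} gives $\lambda\vee\mu=\delta_k+\delta_m$ for some $m\in\{l,k',l'\}$. Comparing first parts, $k+m=\max(k+l,k'+l')$. If $m=l$, then $\lambda\vee\mu=\lambda$. If not, then $k+m=k'+l'$ with $k\ge k'$ and $m\ge l'$, so $\lambda\vee\mu=\mu$.
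\end{proof}

\subsection{Dual and typical representations}

Passing to the dual module reverses the gap vector and replaces $y_i$ by $y_{n-i}$. Accordingly, for $d\in\mathcal G_n$ we write $d^{\rev}$ for its reverse and set
\[
\chi_{d^{\rev}}(y_1,\ldots,y_{n-1})=\chi_d(y_{n-1},\ldots,y_1).
\]
If $d^{\rev}$ also lies in $\mathcal G_n$, then $d$ is zero or has positive entries, and (P1) shows that this agrees with the earlier definition. We extend the notions of relation, split vector and splitting to $\mathcal G_n\cup\mathcal G_n^{\rev}$ by reversal. The only vector that is split in both directions is $(2,\ldots,2)$, and its two splittings coincide.

\begin{theorem}\label{thm:mixed}
The group of relations on $\mathcal G_n\cup\mathcal G_n^{\rev}$ is $K_n+K_n^{\rev}$. Equivalently, the $\chi_d$ with $d\in\mathcal G_n\cup\mathcal G_n^{\rev}$ nonzero and not split are multiplicatively independent.
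\end{theorem}

\begin{proof}
For $n\le2$ this is Theorem \ref{thm:main}, so let $n\ge3$. Let $\phi\in\CC[x_1,\ldots,x_n]$ be irreducible and not a monomial. Put $\widehat\phi=\prod_{w\in S_n}w\phi$, and let the partition $\kappa$ be the lexicographically leading exponent of $\widehat\phi$. Call $\phi$ \defn{left} if $\kappa_1>\kappa_2$ and $\kappa_{n-1}=\kappa_n$.

If $\phi$ divides a symmetric polynomial $f$ with leading exponent $\nu$, then $f^{n!}/\widehat\phi$ is a symmetric polynomial. So $n!\,\nu-\kappa$ is a partition, and
\begin{equation}\label{eq:gapzero}
\nu_i=\nu_{i+1}\quad\Longrightarrow\quad\kappa_i=\kappa_{i+1}.
\end{equation}
We now determine the left factors of each $\chi_d$ with $d\ne0$, ignoring monomials and constants.

\begin{itemize}
\item \emph{If $d$ ends in $0$, every factor is left.} Here $\phi$ divides some $P_\nu$ with $\ell(\nu)\le n-2$, so $\kappa_{n-1}=\kappa_n$ by \eqref{eq:gapzero}. By (P2), $\widehat\phi(t,-t,x_3,\ldots,x_n)$ does not involve $t$. The degree of $\widehat\phi$ in each variable is $m=\kappa_1>0$. So the coefficient of $t^{2m}$ in this specialization is, up to sign, the coefficient of $x_1^mx_2^m$ in $\widehat\phi$. It must vanish, and hence $\kappa_2<\kappa_1$.

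\item \emph{If $d$ begins with $0$, no factor is left.} Here $\phi$ divides $(x_1\cdots x_n)^{\nu_1}P_\nu(x_1^{-1},\ldots,x_n^{-1})$ for some $\nu$ with $\ell(\nu)\le n-2$. Then \eqref{eq:gapzero} gives $\kappa_1=\kappa_2$.

\item \emph{If $d$ has positive entries with greatest common divisor $g$, the product of the left factors is $1$ or $\chi_d/\chi_{(g,\ldots,g)}$.} Let $\nu$ have gap vector $d$ and $\nu_n=0$. By (P1),
\[
P_\nu=P_{g\rho}\cdot h,\qquad h=s_{\nu/g-\rho}(x_1^g,\ldots,x_n^g).
\]
The factors of $P_{g\rho}$ are linear forms $x_i-\zeta x_j$. For these, $\kappa$ is proportional to $\rho$, so they are not left. By Theorem \ref{thm:DZ}, $h$ is constant or prime in $\CC[x_1^g,\ldots,x_n^g]$. This is the ring of invariants of the finite group that rescales the variables by $g$-th roots of unity. The irreducible factors of $h$ therefore form a single orbit under that group. Rescaling the variables does not change $\kappa$, so either all of these factors are left or none is.
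\end{itemize}

Given a relation $c$, take the product of all left factors on both sides. By the three cases above, this yields a relation $c'$ supported on $\mathcal G_n$ that agrees with $c$ on every nonzero vector ending in $0$. No monomial or constant factor is left over, since each $\chi_d$ has constant term $1$. The difference $c-c'$ is a relation supported on $\mathcal G_n^{\rev}$. Theorem \ref{thm:main} gives $c'\in K_n$ and $c-c'\in K_n^{\rev}$.
\end{proof}

\begin{theorem}\label{thm:modules}
Let $n\ge2$, and let
\[
M=V(\lambda^1)\otimes\cdots\otimes V(\lambda^r),\qquad M'=V(\mu^1)\otimes\cdots\otimes V(\mu^s)
\]
be tensor products of nontrivial irreducible $\q(n)$-modules, each of which is polynomial, dual to a polynomial module, or typical.
\begin{enumerate}
\setlength\itemsep{0em}
\item[(i)] If $M\cong M'$, then the two lists of gap vectors agree up to order after splitting every split vector. In particular, if no vector in either list is split, then $r=s$ and, after reordering, each $\lambda^i-\mu^i$ is a multiple of $(1,\ldots,1)$.
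\item[(ii)] Suppose all the factors are polynomial. Then $M\cong M'$ if and only if the lists of gap vectors agree up to order after splitting, and
\[
\sum_i|\lambda^i|=\sum_j|\mu^j|,\qquad\sum_i\lceil\ell(\lambda^i)/2\rceil=\sum_j\lceil\ell(\mu^j)/2\rceil .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
The character of $M$ is its highest term times the product of the normalized characters of its factors, and likewise for $M'$. The factors are nontrivial, so their gap vectors are nonzero. Thus (i) follows from Theorem \ref{thm:mixed}.

In (ii), both modules are direct sums of polynomial irreducibles, whose characters are linearly independent. So $M\cong M'$ exactly when their characters agree. By Theorem \ref{thm:main}, the normalized products agree exactly when the split lists do. In that case $\sum\lambda^i$ and $\sum\mu^j$ have the same gap vector. By \eqref{eq:char}, the two displayed conditions then say precisely that the highest terms agree.
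\end{proof}

\begin{example}
For $1\le l\le k,m\le n-1$, Theorem \ref{thm:modules} gives
\[
V(\delta_k+\delta_l)\otimes V(\delta_m)\ \cong\ V(\delta_k)\otimes V(\delta_m+\delta_l).
\]
The case $(k,l,m)=(2,1,1)$ is the identity $P_{(3,1)}P_{(1)}=P_{(2,1)}P_{(2)}$ from the introduction. Both sides equal $P_{(4,1)}+P_{(3,2)}$.
\end{example}

\begin{thebibliography}{99}
\setlength\itemsep{0em}

\bibitem{BK} C. Bessenrodt and A. Kleshchev, On Kronecker products of spin characters of the double covers of the symmetric groups, \emph{Pacific J. Math.} 198 (2001), 295--305.

\bibitem{CP} S. H. Chan and I. Pak, Equality conditions for correlation inequalities, arXiv:2607.06275.

\bibitem{CW} S.-J. Cheng and W. Wang, \emph{Dualities and Representations of Lie Superalgebras}, Graduate Studies in Mathematics 144, American Mathematical Society, 2012.

\bibitem{DP} A. Das and S. Pattanayak, On tensor products of representations of Lie superalgebras, preprint, 2024.

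\bibitem{DZ} R. Dvornicich and U. Zannier, Newton functions generating symmetric fields and irreducibility of Schur polynomials, \emph{Adv. Math.} 222 (2009), 1982--2003.

\bibitem{LP} T. Lam and P. Pylyavskyy, Temperley--Lieb pfaffinants and Schur $Q$-positivity conjectures, \emph{Adv. Math.} 218 (2008), 1654--1684.

\bibitem{Macdonald} I. G. Macdonald, \emph{Symmetric Functions and Hall Polynomials}, second edition, Oxford University Press, 1995.

\bibitem{Penkov} I. Penkov, Characters of typical irreducible finite-dimensional $\q(n)$-modules, \emph{Funct. Anal. Appl.} 20 (1986), 30--37.

\bibitem{Rajan} C. S. Rajan, Unique decomposition of tensor products of irreducible representations of simple algebraic groups, \emph{Ann. of Math.} 160 (2004), 683--704.

\bibitem{Rajan2} C. S. Rajan, On the irreducibility of irreducible characters of simple Lie algebras, \emph{Trans. Amer. Math. Soc.} 366 (2014), 6443--6481.

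\bibitem{RV} S. Reif and R. Venkatesh, On tensor products of irreducible integrable representations, \emph{J. Algebra} 592 (2022), 402--423.

\bibitem{Sergeev} A. N. Sergeev, The tensor algebra of the identity representation as a module over the Lie superalgebras $\mathfrak{Gl}(n,m)$ and $Q(n)$, \emph{Math. USSR-Sb.} 51 (1985), 419--427.

\bibitem{Stembridge} J. R. Stembridge, Shifted tableaux and the projective representations of symmetric groups, \emph{Adv. Math.} 74 (1989), 87--134.

\bibitem{VV} R. Venkatesh and S. Viswanath, Unique factorization of tensor products for Kac--Moody algebras, \emph{Adv. Math.} 231 (2012), 3162--3171.

\end{thebibliography}

\end{document}
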